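\documentclass[fleqn,10pt]{wlscirep}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{Cosmologically coupled black holes redshift the pulsar timing array signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black holes (BHs) whose masses grow with the scale factor as $m\propto a^k$ have been proposed as an explanation for the large amplitude of the stochastic gravitational wave background (SGWB) seen by pulsar timing arrays. We include the response of binary orbits to this growth and show that, at quadrupole order and for any eccentricity, the coupling acts on the SGWB exactly as an additional redshift, $1+z\to(1+z)^{1+5k}$. For given present-day masses and coalescence times it therefore lowers the signal: the eightfold enhancement reported for $k=3$ becomes a suppression by a factor of two. The spectrum also steepens from $\Omega_{\rm gw}\propto f^{2/3}$ to $f^{10/3}$ at low frequency. We then derive a sharp, $k$-dependent ceiling on the amplitude. It covers arbitrary merger trees, accretion histories and hardening environments and, after averaging over frequency, arbitrary eccentricity histories. The smallest merger rate able to produce a given amplitude is $1+5k$ times its uncoupled value, and hence sixteen times larger for BHs which mimic dark energy. The measured amplitude thus bounds the coupling from above.
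\end{abstract}

\begin{document}
\flushbottom
\maketitle

\section*{Introduction}

Whether a black hole (BH) can feel the expansion of the Universe is an old question, which has gained urgency through its possible connection to dark energy (DE). Several constructions of BHs with cosmological boundary conditions lead to horizons and masses which evolve with the scale factor $a$~\cite{CW,Cadoni,FR}. The effect is usually parametrized as $m\propto a^k$~\cite{Croker21}. For $k=3$ the physical density of such \textit{cosmologically coupled BHs} is constant, and evidence for this value has been reported in elliptical galaxies~\cite{Farrah}. The proposal is disputed on theoretical grounds~\cite{Mistele}, and stellar-mass BHs disfavor it under standard assumptions about their birth masses~\cite{Ghodla,GWTC5}. A recent test with a binary pulsar, which needs no such assumption, gives $k\leq3.95$~\cite{Croker26}.

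For supermassive BHs, a natural probe is the stochastic gravitational wave background (SGWB) for which pulsar timing arrays (PTAs) have found evidence~\cite{NG,EPTA,PPTA,CPTA}. Calz\`a \textit{et al.}~\cite{Calza} inserted growing masses into Phinney's formula~\cite{Phinney}. They found an unchanged spectral shape and an amplitude enhanced by a factor of about $8$, for $k=3$ and a coupling active since $z=2$. The large PTA amplitude has since been cited as a possible sign of coupling~\cite{Croker26}. Their study left three problems open: the effect of the varying masses on the emitted spectrum, the consistency of the assumed population with the coupling, and the derivation of limits on $k$.

Two lines of work bear on these problems. Croker, Nishimura and Farrah~\cite{CNF} showed that mass growth shrinks a binary at fixed eccentricity, and Ghodla \textit{et al.}~\cite{Ghodla} solved for the lifetime of circular coupled binaries. Separately, the local BH mass function has been used to cap the SGWB of uncoupled circular binaries, assuming one equal-mass merger per BH~\cite{Zhu} or an infinite hierarchy of them~\cite{SZQ,Mingarelli}. To our knowledge, the spectrum implied by the coupled dynamics has not been derived, and no such cap has been obtained for coupled BHs.

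Here we address all three problems analytically. We show that the coupling is equivalent to an additional redshift, which reverses the sign of its effect once the masses are normalized to their present values. We then find the largest SGWB which a coupled population can produce, given its present mass function and a limit on how often its members merge. The argument includes a sharp inequality for eccentric orbits which, as far as we know, is new for $k=0$ as well.

We first compute the radiation received from one binary with varying masses. We next establish the equivalence with redshift and its consequences for the amplitude and the spectrum. We then derive the ceiling, compare it with published data, and conclude. We set $c=1$ and $a=1$ at the present time $t_0$. Orbits are Newtonian and radiate according to the quadrupole formula, and all spectra are ensemble means.

\section*{Stochastic gravitational wave background from binaries with varying masses}

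Consider a binary with total mass $M=m_1+m_2$, reduced mass $\mu=\eta M$, chirp mass ${\cal M}=\eta^{3/5}M$, semi-major axis $R$ and eccentricity $e$. In terms of the Kepler action $I=\mu\sqrt{GMR}$, its angular frequency, energy and angular momentum are
\begin{equation}
\omega=\frac{G^2{\cal M}^5}{I^3}\,,\qquad E=-\frac{\omega I}{2}\,,\qquad L=I\sqrt{1-e^2}\,.
\label{eq:kepler}
\end{equation}
The radiated power is~\cite{PM}
\begin{equation}
P=\frac{32}{5}G^{7/3}({\cal M}\omega)^{10/3}F(e)\,,\qquad F(e)=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)^{7/2}}\,,
\label{eq:power}
\end{equation}
of which a fraction $p_n(e)$ is emitted at frequency $n\omega/2\pi$. Since $\partial E/\partial I=\omega$, radiation changes the action at the rate $-P/\omega$. Together with the angular momentum loss~\cite{Peters}, this gives
\begin{equation}
\dot I_{\rm gw}=-\frac{32G^7{\cal M}^{15}}{5I^7}F(e)\,,\qquad
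\dot L_{\rm gw}=-\frac{32G^7{\cal M}^{15}}{5I^7}\,\frac{1+\frac78e^2}{(1-e^2)^2}\,.
\label{eq:peters}
\end{equation}

We write the cosmological growth as $m=\hat m\,g(t)$ with $g(t_0)=1$, so that $\hat m$ is the mass which the BH would reach today through the coupling alone. Unless stated otherwise $g=a^k$. A coupling which switches on at $a_i=1/(1+z_i)$~\cite{Calza} corresponds to $g=[\max(a,a_i)]^k$. We adopt the standard dynamics of coupled binaries~\cite{CNF,Ghodla,Croker26}, in which the masses are slowly varying parameters of the Kepler Hamiltonian. Then $I$ and $L$ are adiabatic invariants, and an isolated binary obeys Eq.~(\ref{eq:peters}) with the instantaneous masses. The small parameter of this description is $H/\omega$, where $H=\dot a/a$, and it is about $10^{-9}$ at nanohertz frequencies.

It is convenient to introduce
\begin{equation}
\nu\equiv\frac{a\omega}{\pi}\,,\qquad W\equiv a^{1/3}{\cal M}^{5/3}\,,\qquad
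\sigma_{\rm gw}\equiv\frac{3|\dot I_{\rm gw}|}{I}=\frac{96}{5}(G{\cal M})^{5/3}\omega^{8/3}F(e)\,.
\end{equation}
The $n$th harmonic is received today at frequency $n\nu/2$. We split the evolution of $\nu$ as $d\ln\nu/dt=\sigma_{\rm gw}+\sigma$, where $\sigma$ collects the expansion, the mass growth and any environmental effect. For an isolated coupled binary, Eq.~(\ref{eq:kepler}) gives $\sigma=(1+5k)H$. The redshifted power is
\begin{equation}
aP=\pi\nu|\dot I_{\rm gw}|=\tfrac13G^{2/3}W(\pi\nu)^{2/3}\sigma_{\rm gw}\,.
\label{eq:aP}
\end{equation}
Let ${\cal E}[w]$ be the energy received from the binary, weighted by a function $w\geq0$ of the observed frequency. As long as $\nu$ increases, Eq.~(\ref{eq:aP}) gives
\begin{equation}
{\cal E}[w]=\frac{G^{2/3}}{3}\int d\ln\nu\;W\,(\pi\nu)^{2/3}\,\frac{\sigma_{\rm gw}}{\sigma_{\rm gw}+\sigma}\sum_{n\geq1}p_n(e)\,w(n\nu/2)\,.
\label{eq:master}
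\end{equation}
The ratio of rates is the residence-time factor familiar from environmentally driven binaries~\cite{KS}. Summing ${\cal E}[w]$ over the binaries in a unit comoving volume gives $\rho_c\int w\,\Omega_{\rm gw}\,d\ln f$, where $\rho_c$ is the critical density.

We describe the spectrum by $A^2(f)\equiv h_c^2(f)(f/f_{\rm yr})^{4/3}$, where $h_c^2=4G\rho_c\Omega_{\rm gw}/(\pi f^2)$ and $f_{\rm yr}=1\,{\rm yr}^{-1}$. For circular orbits with $\sigma_{\rm gw}\gg|\sigma|$, Eq.~(\ref{eq:master}) reduces to Phinney's result~\cite{Phinney}:
\begin{equation}
A^2=KQ\,,\qquad K\equiv\frac{4G^{5/3}}{3\pi^{1/3}f_{\rm yr}^{4/3}}\,,\qquad Q\equiv\sum_{\rm coalescences}W_c\,.
\label{eq:phinney}
\end{equation}
Here $W_c$ is the value of $W$ at coalescence. All sums over BHs or coalescences are per unit comoving volume.

\section*{Cosmological coupling as an additional redshift}

Let the binaries evolve through radiation and the coupling alone, and define
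\begin{equation}
\tilde a\equiv a\,g^5\,,\qquad d\tilde t\equiv g^{15}dt\,.
\label{eq:dual}
\end{equation}
The masses enter Eq.~(\ref{eq:peters}) only through ${\cal M}^{15}dt=\hat{\cal M}^{15}d\tilde t$. Hence $I(\tilde t\,)$ and $e(\tilde t\,)$ are those of a binary with constant masses $\hat m_1$ and $\hat m_2$. (For circular orbits this is the content of the solution of Ghodla \textit{et al.}~\cite{Ghodla}.) The radiation received from a step $dI$ has energy $\pi\nu|dI|$, and is shared among the frequencies $n\nu/2$ in the proportions $p_n(e)$. By Eq.~(\ref{eq:kepler}),
\begin{equation}
\pi\nu=\frac{G^2a{\cal M}^5}{I^3}=\frac{G^2\tilde a\hat{\cal M}^5}{I^3}\,.
\end{equation}
Both the energy and the frequencies are thus those which the constant-mass binary would deliver from scale factor $\tilde a$. Summing over binaries proves our first result.

\textit{For any growth law and any distribution of masses, eccentricities and formation times, the SGWB of coupled binaries equals, at every frequency, that of uncoupled binaries with masses $\hat m$ in a Universe with scale factor $\tilde a(\tilde t\,)$. The two populations have the same comoving abundances and the same initial $I$ and $e$ at corresponding times. For $m\propto a^k$, the correspondence is}
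\begin{equation}
1+\tilde z=(1+z)^{1+5k}\,.
\label{eq:redshift}
\end{equation}
The auxiliary Universe is a computational device, and need not solve the Friedmann equations. Physically, the number of gravitons emitted in harmonic $n$ during a step $dI$ is $p_n|dI|/(n\hbar)$, which does not involve the masses. The coupling only lowers the energy of each graviton, by the factor $g^5$.

Let us first consider the amplitude. Since $W=\tilde a^{1/3}\hat{\cal M}^{5/3}$, a coalescence at redshift $z$ contributes to $Q$ with an extra factor $(1+z)^{-5k/3}$. For given masses $\hat m$ and given coalescence times, $Q$ therefore decreases with $k$. Take the benchmark of Calz\`a \textit{et al.}~\cite{Calza}, a constant coalescence rate for $0<z<z_i$. At fixed present-day masses, the shift in amplitude is
\begin{equation}
\Delta\log_{10}A=\frac12\log_{10}\frac{\int_0^{z_i}dz\,(1+z)^{-(4+5k)/3}/H(z)}{\int_0^{z_i}dz\,(1+z)^{-4/3}/H(z)}<0\qquad(k>0)\,.
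\label{eq:shift}
\end{equation}
Their shift is Eq.~(\ref{eq:shift}) plus $\frac{5k}{6}\log_{10}(1+z_i)$. The extra term arises because they match the masses at $z_i$, so that their coupled BHs are today $(1+z_i)^k$ times heavier than the uncoupled ones. For $k=3$ and $z_i=2$ this factor is $27$, and by itself it raises $A$ by $27^{5/6}\approx15.6$. Their enhancement of about $8$ thus corresponds to a factor $8/15.6\approx0.5$ when both populations reproduce the same local masses.

We now turn to the spectral shape, in the same benchmark with $k>0$ and a flat $\Lambda$CDM expansion. The binaries are circular, share one value of $\hat{\cal M}$, and form at frequencies below those considered. They coalesce at a constant comoving rate $\dot n$, which we continue into the future so as to count the binaries radiating today. By Eq.~(\ref{eq:peters}), a binary seen at frequency $f$ at time $t$ coalesces at the time $t_c$ given by~\cite{Ghodla}
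\begin{equation}
\int_t^{t_c}dt'\left[\frac{a(t')}{a(t)}\right]^{15k}=\tau\equiv\frac{3}{8\sigma_{\rm gw}}=\frac{5}{256}(G{\cal M})^{-5/3}\left(\frac{\pi f}{a}\right)^{-8/3}\,.
\label{eq:tau}
\end{equation}
Set $Z\equiv[a(t_c)/a(t)]^{15k}$. At fixed $t$ we have $dt_c=d\tau/Z$ and $|d\tau/d\ln f|=1/\sigma_{\rm gw}$. There are therefore $\dot n/(\sigma_{\rm gw}Z)$ binaries per unit $\ln f$. Multiplying by Eq.~(\ref{eq:aP}) and integrating from the time $t_i$ at which $z=z_i$, we obtain
\begin{equation}
\Omega_{\rm gw}(f)=\frac{(\pi Gf)^{2/3}\dot n}{3\rho_c}\int_{t_i}^{t_0}dt\,\frac{W(t)}{Z(t,f)}\,.
\label{eq:spectrum}
\end{equation}
The earlier calculation~\cite{Calza} amounts to setting $Z=1$.

Equation~(\ref{eq:tau}) implies $\partial Z/\partial\tau=15kH(t_c)$. Since $H$ decreases towards $H_\infty=H_0\sqrt{\Omega_\Lambda}$, the function $Z(\tau)$ is increasing and concave, with
\begin{equation}
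1+15kH_\infty\tau\leq Z\leq1+15kH(t)\tau\,,\qquad 0<\frac{\partial\ln Z}{\partial\ln\tau}<1\,.
\label{eq:Z}
\end{equation}
Because $\tau\propto f^{-8/3}$, the logarithmic slope of $\Omega_{\rm gw}$ lies strictly between $2/3$ and $10/3$. As $f\to\infty$ we have $Z\to1$, whereas as $f\to0$ we have $Z/\tau\to15kH_\infty$. \textit{The spectrum therefore steepens from $\Omega_{\rm gw}\propto f^{2/3}$ to $\Omega_{\rm gw}\propto f^{10/3}$ at low frequency.} The turnover is set by $15kH_0\tau(t_0)=1$, that is, for $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$,
\begin{equation}
f_t=\frac1\pi\left(\frac{75kH_0}{256}\right)^{3/8}(G\hat{\cal M})^{-5/8}\approx0.36\,{\rm nHz}\left(\frac k3\right)^{3/8}\left(\frac{\hat{\cal M}}{10^9M_\odot}\right)^{-5/8}\,.
\label{eq:ft}
\end{equation}

We can also bound the error made by setting $Z=1$. Using $1-1/Z\leq15kH\tau$ and $W\tau=\hat{\cal M}^{5/3}\tau(t_0)a^3$, the integral in Eq.~(\ref{eq:spectrum}) falls short of $\int W\,dt$ by at most $5k\hat{\cal M}^{5/3}\tau(t_0)(1-a_i^3)$. For $k=3$, the inequality $H\leq H_0a^{-3/2}$ gives $\int W\,dt\geq6\hat{\cal M}^{5/3}(1-a_i^{41/6})/(41H_0)$. The fractional deficit is then at most
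\begin{equation}
\frac{41}{18}\left(\frac{f_t}{f}\right)^{8/3}\,.
\label{eq:deficit}
\end{equation}

\section*{Largest background from cosmologically coupled black holes}

Equation~(\ref{eq:shift}) compares populations with the same coalescence times. The coupling also changes which binaries merge and when~\cite{CNF,Ghodla}, and eccentricity can lift the spectrum above the circular one at some frequencies~\cite{Enoki}. We therefore seek a bound which allows for these effects. We take $k>-1/5$ and make three assumptions.
\begin{enumerate}
\item[(i)] Between coalescences, $\hat m$ never decreases. BHs may form and accrete in any way, but they disappear only by merging.
\item[(ii)] Each binary has $\sigma\geq0$. The environment may harden the orbit and change its eccentricity in any way.
\item[(iii)] Each remnant has mass $m_f\geq(1-4\epsilon\eta)M$, for a fixed $\epsilon\in[0,0.1]$. Non-spinning mergers are covered by $\epsilon\approx0.05$~\cite{BMR}.
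\end{enumerate}
Adiabatic invariance is no longer needed. If growth instead conserves the specific angular momentum, or leaves $R$ unchanged, then $\omega\propto g^2$ or $\omega\propto g^{1/2}$ respectively, and (ii) still holds for $k\geq0$. Following Phinney~\cite{Phinney}, we bound the radiation of the binaries which have coalesced by today, and return to the others later.

\subsection*{Eccentricity and environment}

By (i), $W$ never decreases along an inspiral, so $W\leq W_c$. By (ii), the ratio of rates in Eq.~(\ref{eq:master}) is at most one. For circular orbits we immediately obtain
\begin{equation}
A^2(f)\leq KQ\qquad\text{at every }f\,.
\label{eq:circ}
\end{equation}

For eccentric orbits we need one moment of the distribution $p_n$. Let $q_{ij}$ be the trace-free quadrupole moment. The power in harmonic $n$ is $(G/5)(n\omega)^6$ times the mean square of the $n$th harmonic of $q_{ij}$. By Parseval's identity,
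\begin{equation}
\sum_{n\geq1}\frac{p_nP}{(n\omega)^6}=\frac G5\,\mu^2R^4\,V\,,\qquad \mu^2R^4V\equiv\langle q_{ij}q_{ij}\rangle-\langle q_{ij}\rangle\langle q_{ij}\rangle\,,
\label{eq:parseval}
\end{equation}
where brackets denote time averages. In units of $R$ the orbit is $x=\cos\psi-e$, $y=\sqrt{1-e^2}\sin\psi$, with $r=1-e\cos\psi$ and $\omega\,dt=r\,d\psi$. This gives $\langle xy\rangle=0$ and
\begin{equation}
\langle x^2\rangle=\tfrac12+2e^2\,,\quad\langle y^2\rangle=\tfrac12-\tfrac12e^2\,,\quad\langle r^2\rangle=1+\tfrac32e^2\,,\quad\langle r^4\rangle=1+5e^2+\tfrac{15}8e^4\,.
\end{equation}
It follows that
\begin{equation}
V=\tfrac23\langle r^4\rangle-\langle x^2\rangle^2-\langle y^2\rangle^2+\tfrac13\langle r^2\rangle^2=\tfrac12+\tfrac{17}6e^2-\tfrac94e^4\,.
\end{equation}
We insert $P=\frac{32}{5}G\mu^2R^4\omega^6F$ into Eq.~(\ref{eq:parseval}), and note that $F\geq(1+\frac{73}{24}e^2)(1+\frac72e^2)\geq1+\frac{157}{24}e^2$. Since $\frac{157}{24}>\frac{17}{3}$,
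\begin{equation}
\sum_{n\geq1}p_n(e)\left(\frac2n\right)^6=\frac{1+\frac{17}3e^2-\frac92e^4}{F(e)}\leq1\,,
\label{eq:sixth}
\end{equation}
with equality only at $e=0$.

Now fix any frequency $f_0$ and choose $w(f)=\min\{1,(f_0/f)^6\}$. The sum $\sum_np_nw(n\nu/2)$ is at most $1$, and by Eq.~(\ref{eq:sixth}) it is also at most $(f_0/\nu)^6$. Hence it is at most $w(\nu)$, its value for a circular orbit. We use this in Eq.~(\ref{eq:master}), together with $\int wf^{2/3}d\ln f=\frac{27}{16}f_0^{2/3}$, and sum over binaries. \textit{For every eccentricity history and every $f_0$,}
\begin{equation}
\int_0^\infty d\ln f\,\min\left\{1,\left(\frac{f_0}{f}\right)^6\right\}\Omega_{\rm gw}(f)\leq\frac{27}{16}\,\frac{(\pi Gf_0)^{2/3}}{3\rho_c}\,Q\,.
\label{eq:ecc}
\end{equation}

A PTA observes a finite band $[f_1,f_2]$. We choose $f_0=f_1^{1/9}f_2^{8/9}$, for which $(f_1/f_0)^{2/3}=(f_0/f_2)^{16/3}=(f_1/f_2)^{16/27}$. The band then contains a fraction $1-(f_1/f_2)^{16/27}$ of $\int wf^{2/3}d\ln f$. Let $\bar A^2$ be the average of $A^2(f)$ over the band with weight $wf^{2/3}d\ln f$. For an $f^{2/3}$ spectrum, $\bar A$ is the usual PTA amplitude. Discarding the radiation outside the band in Eq.~(\ref{eq:ecc}) gives
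\begin{equation}
\left[1-\left(\frac{f_1}{f_2}\right)^{16/27}\right]\bar A^2\leq KQ\,.
\label{eq:band}
\end{equation}
The bracket equals $0.79$ for the band $2$--$28\,$nHz, and $0.61$ for $2$--$10\,$nHz. Eccentricity can therefore raise $\bar A$ above $\sqrt{KQ}$ by no more than $13\%$ and $28\%$ respectively.

\subsection*{Merger history}

It remains to bound $Q$. In the spirit of So\l tan's argument~\cite{Soltan}, we compare the growth which the signal requires with the BHs present today. Sato-Polito \textit{et al.}~\cite{SZQ} did so for equal masses and no coupling. For general mass ratios we use
\begin{equation}
m_f^{5/3}-m_1^{5/3}-m_2^{5/3}\geq4b\,{\cal M}^{5/3}\,,\qquad b\equiv(1-\epsilon)^{5/3}-2^{-2/3}\,.
\label{eq:gain}
\end{equation}
To prove this, set $\xi=4\eta$, so that $m_{1,2}=\frac M2(1\pm\sqrt{1-\xi})$. By (iii), the left-hand side is at least $M^{5/3}\varphi(\xi)$, where
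\begin{equation}
\varphi(\xi)=(1-\epsilon\xi)^{5/3}-2^{-2/3}\sum_{j\geq0}\binom{5/3}{2j}(1-\xi)^j\,.
\end{equation}
All these binomial coefficients are positive, and $\binom{5/3}{4}=5/243$. Hence $\varphi''\leq\frac{10}9\epsilon^2(1-\epsilon)^{-1/3}-2^{1/3}\frac{5}{243}$, which is negative for $\epsilon\leq0.1$. As $\varphi(0)=0$ and $\varphi(1)=b$, concavity gives $\varphi\geq b\xi$, which is Eq.~(\ref{eq:gain}).

We define
\begin{equation}
S(t)\equiv\sum_{\rm BHs}m^{5/3}\,,\qquad\hat S(t)\equiv\frac{S(t)}{g^{5/3}}\,,\qquad Y(t)\equiv\sum_{\text{coalescences after }t}\hat{\cal M}^{5/3}\,,
\end{equation}
where the last sum stops at $t_0$. The value $S_0\equiv S(t_0)$ is fixed by the local mass function. The coupling leaves $\hat S$ unchanged, while births and accretion can only increase it. By Eq.~(\ref{eq:gain}), each coalescence increases it by at least $4b\hat{\cal M}^{5/3}$. Therefore
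\begin{equation}
\hat S(t)+4b\,Y(t)\leq S_0\,.
\label{eq:budget}
\end{equation}
Next, let $u\equiv\tilde a^{1/3}$, which increases from $0$ to $1$. For $g=a^k$ we have $u=a^\alpha$ with $\alpha\equiv(1+5k)/3$. A coalescence at $u=u_c$ has $W_c=\hat{\cal M}^{5/3}\int_0^{u_c}du$, so exchanging the sum and the integral gives
\begin{equation}
Q=\int_0^1Y\,du\,.
\label{eq:QY}
\end{equation}

We measure the merger activity since time $t$ by
\begin{equation}
N(t)\equiv\sum_{\text{coalescences after }t}\frac{4{\cal M}^{5/3}}{S}=-\int_t^{t_0}dt'\,\frac{4\dot Y}{\hat S}\,,
\label{eq:N}
\end{equation}
where $S$ is evaluated at each coalescence and the mean merger rate is taken to be finite. Since $4{\cal M}^{5/3}=4\eta M^{5/3}$, this is the effective number of equal-mass mergers per BH. BHs are weighted by $m^{5/3}$, and an unequal merger counts as $4\eta$. Using $4\dot Y=\hat S\dot N$, $\dot N\leq0$ and Eq.~(\ref{eq:budget}), we find
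\begin{equation}
\frac{d}{dt}\Big[(S_0-4bY)\exp(bN)\Big]=b\dot N\,(S_0-4bY-\hat S)\exp(bN)\leq0\,.
\end{equation}
The quantity in square brackets equals $S_0$ today, so it is at least $S_0$ at earlier times. Thus $4bY\leq S_0[1-\exp(-bN)]$. Substituting in Eq.~(\ref{eq:QY}), we arrive at
\begin{equation}
KQ\leq\frac{A_*^2}{b}\int_0^1du\,\big[1-\exp(-bN)\big]\,,\qquad A_*^2\equiv\frac{KS_0}{4}\,.
\label{eq:general}
\end{equation}
Here $A_*$ is the amplitude obtained if every local BH has just formed in one mass-conserving, equal-mass merger. The right-hand side increases with $N$, so any upper limit on $N(z)$ may be inserted.

Suppose that BHs undergo on average at most $\Gamma$ mergers per $e$-fold of expansion, in the sense that $N(z)\leq\Gamma\ln(1+z)$ for all $z$. Then $\exp(-bN)\geq u^{b\Gamma/\alpha}$ and the integral is elementary. With Eqs.~(\ref{eq:circ}) and~(\ref{eq:band}), this proves our main bound. \textit{Under (i)--(iii), circular binaries satisfy at every frequency}
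\begin{equation}
\boxed{\;A^2\leq\frac{3\Gamma}{1+5k+3b\Gamma}\,A_*^2\;}
\label{eq:ceiling}
\end{equation}
\textit{and binaries with arbitrary eccentricity histories satisfy the same bound with $A^2$ replaced by $[1-(f_1/f_2)^{16/27}]\bar A^2$.}

Suppose instead that the limit on $N$ is known only for $z\leq z_1$, and that the coupling is active in that range. Bounding the integrand by $1$ at earlier times gives
\begin{equation}
KQ\leq\frac{\Gamma+(\alpha/b)(1+z_1)^{-\alpha-b\Gamma}}{\alpha+b\Gamma}\,A_*^2\,.
\label{eq:finite}
\end{equation}
This also covers a coupling which switches on at any $z_i\geq z_1$.

The ceiling is sharp for every local mass function. To see this, follow each BH backwards in time without accretion. Let it split into two equal progenitors, with $m_f=(1-\epsilon)M$, at a Poisson rate $\Gamma(1-\epsilon)^{5/3}$ per $e$-fold. Then $N=\Gamma\ln(1+z)$ and Eqs.~(\ref{eq:gain}) and~(\ref{eq:budget}) are equalities, so $KQ$ equals the right-hand side of Eq.~(\ref{eq:ceiling}). Let each pair form an isolated circular binary at some time between the formation of its younger member and its coalescence. As $\nu\to\infty$, the product $W\sigma_{\rm gw}/(\sigma_{\rm gw}+\sigma)$ in Eq.~(\ref{eq:master}) tends to $W_c$ from below. Dominated convergence then gives $A^2(f)\to KQ$, and saturates Eq.~(\ref{eq:ecc}) as $f_0\to\infty$. The constants in Eqs.~(\ref{eq:ecc}) and~(\ref{eq:ceiling}) therefore cannot be lowered. We do not claim that the finite-band factor in Eq.~(\ref{eq:band}) is optimal.

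\section*{Results and discussion}

Let ${\cal R}\equiv A^2/A_*^2$ compare the measured signal with the local mass function. Equation~(\ref{eq:ceiling}) requires ${\cal R}<1/b$, and can then be solved for the merger rate or for the coupling:
\begin{equation}
\Gamma\geq\Gamma_{\min}=(1+5k)\,\frac{{\cal R}}{3(1-b{\cal R})}\,,\qquad 1+5k\leq3\Gamma\left(\frac1{\cal R}-b\right)\,.
\label{eq:law}
\end{equation}
\textit{The coupling multiplies the minimum merger rate by exactly $1+5k$}, whatever the amplitude, the mass function and the radiative mass loss. For $k=3$ the factor is $16$. The reason is that only mergers within about $3/(1+5k)$ $e$-folds of the present escape the redshift of Eq.~(\ref{eq:redshift}).

For $\Gamma\to\infty$ and $\epsilon=0$, the ceiling tends to $A_*^2/(1-2^{-2/3})\approx2.70A_*^2$, the value found for uncoupled equal-mass hierarchies~\cite{SZQ,Mingarelli}. No $k>-1/5$ can exceed it. The threshold is exact: for $k<-1/5$, one generation of equal-mass mergers at scale factor $a$ gives $KQ=a^\alpha A_*^2$, which grows without bound as $a$ decreases. Thus only BHs which \textit{lose} mass could relieve a conflict between the PTA signal and the local mass function.

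The coupling can also be limited without knowledge of the merger rate. Equations~(\ref{eq:budget}) and~(\ref{eq:QY}) give $4bQ\leq S_0-\int\hat S\,du$, where $\hat S\,du=\alpha a^{1/3}S\,d\ln a$. Hence
\begin{equation}
(1+5k)\int_0^1\frac{da}{a^{2/3}}\,\frac{S(a)}{S_0}\leq3(1-b{\cal R})\,.
\label{eq:census}
\end{equation}
A lower limit on the BH mass function over any range of redshifts therefore yields an upper limit on $k$, which tightens as the PTA amplitude increases. For example, $S\geq S_0a^\beta$ implies $1+5k\leq(1+3\beta)(1-b{\cal R})$. The population constructed above saturates this bound too.

To illustrate these limits we use the mass function of Liepold and Ma~\cite{LM}, which lies above earlier estimates and so weakens our constraints. For this mass function, Mingarelli~\cite{Mingarelli} finds $A=2.11\times10^{-15}$ with one merger per BH. Making all these mergers equal-mass and moving them to $z=0$ multiplies $A^2$ by $1.05\times1.12$, so $A_*\approx2.3\times10^{-15}$. The same work finds that the revised NANOGrav 15-year value of $A^2$ is $1.11^{+1.35}_{-0.63}$ times the one-merger prediction (90\% interval, including both uncertainties). This translates into ${\cal R}\approx0.94$, with a lower end of $0.41$. Table~\ref{tab:rates} lists the consequences.

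\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & $\Gamma_{\min}$ for ${\cal R}=0.94$ & $\Gamma_{\min}$ for ${\cal R}=0.41$ & Largest $A$ for $\Gamma=2$\\
\hline
0 & 0.43 & 0.15 & $3.4\times10^{-15}$\\
1 & 2.6 & 0.93 & $2.0\times10^{-15}$\\
2 & 4.7 & 1.7 & $1.6\times10^{-15}$\\
3 & 6.9 & 2.5 & $1.3\times10^{-15}$\\
\hline
\end{tabular}
\caption{Minimum merger rate per $e$-fold, Eq.~(\ref{eq:law}), and largest amplitude, Eq.~(\ref{eq:ceiling}), for circular binaries with $\epsilon=0.05$ ($b=0.288$) and $A_*=2.3\times10^{-15}$.}
\label{tab:rates}
\end{table}

At the central amplitude, $k=3$ requires the equivalent of one equal-mass merger roughly every $2\,$Gyr. For comparison, pair counts indicate that massive galaxies have undergone $0.5$--$1.5$ major mergers since $z=1$~\cite{Xu}, or up to about two per $e$-fold. If $\Gamma\leq2$, Eq.~(\ref{eq:law}) gives $k\lesssim0.7$ for the central value of ${\cal R}$, and $k\lesssim2.4$ for its lower end. For $k=3$ the early merger history hardly matters: imposing $\Gamma=2$ only for $z\leq1$, through Eq.~(\ref{eq:finite}), raises the largest amplitude to $1.4\times10^{-15}$. Allowing arbitrary eccentricities lowers the central requirement from $\Gamma\geq6.9$ to $\Gamma\geq5.0$ for the band $2$--$28\,$nHz, or to $\Gamma\geq3.7$ for $2$--$10\,$nHz.

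One may instead invoke heavier local BHs. Lacy \textit{et al.}~\cite{Lacy} noted that the large mass density suggested by PTAs would reconcile $k=3$ with the accretion history. Such an inference must itself account for the coupling. At fixed $A$ and $\Gamma$, the minimum value of $S_0$ increases by the factor $(1+5k+3b\Gamma)/(1+3b\Gamma)$, which is $6.5$ for $k=3$ and $\Gamma=2$.

The change in spectral shape is small for the binaries which dominate the signal. For $k=3$ and $\hat{\cal M}=10^9M_\odot$, Eq.~(\ref{eq:deficit}) keeps $\Omega_{\rm gw}$ within $2.4\%$ of the $f^{2/3}$ law above $2\,$nHz. The coupling therefore cannot appreciably flatten the timing residual spectrum of such binaries. For $\hat{\cal M}=10^8M_\odot$ the turnover moves up to $1.5\,$nHz, close to the lowest frequencies now observed.

Some qualifications are in order. First, the numbers above are conditional estimates, and not a statistical exclusion of $k=3$. Minor mergers contribute to $\Gamma$, the most massive hosts may merge more often, and delays can shift coalescences to late times. Moreover, $S_0$ must include any ejected remnants. Second, a PTA observes one realization of the background, which can differ appreciably from the mean when sources are few~\cite{SZ}. Third, we have left out the binaries which survive today. By Eq.~(\ref{eq:master}) with $w=1$, each has delivered at most its present binding energy. Circular survivors contribute at frequency $f$ only if they have already passed it, and they then coalesce within a time of order $\tau$, a few Myr at $2\,$nHz for ${\cal M}=10^9M_\odot$. Finally, Eqs.~(\ref{eq:redshift}) and~(\ref{eq:spectrum}) depend on the adopted orbital dynamics. The ceiling needs only the quadrupole formula and assumptions (i)--(iii), and it does not depend on the expansion history.

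\section*{Conclusions}

We have computed the SGWB of cosmologically coupled BHs including the response of their orbits to mass growth. The coupling is equivalent to the replacement $1+z\to(1+z)^{1+5k}$. It produces an $f^{10/3}$ spectrum at low frequency, and lowers the amplitude for given present-day masses and coalescence times. The enhancement found previously comes entirely from making today's BHs heavier.

Changes to the merger tree, the accretion history or the environment cannot lift the signal above the sharp ceiling of Eq.~(\ref{eq:ceiling}), and eccentricity can do so only by the factor in Eq.~(\ref{eq:band}). Reproducing a given amplitude requires a minimum merger rate proportional to $1+5k$. Equations~(\ref{eq:law}) and~(\ref{eq:census}) thus turn the PTA measurement into upper limits on the coupling of supermassive BHs. The natural next step is a joint inference from the PTA spectrum, the local mass function and the merger rate of the most massive galaxies at $z\lesssim0.5$, the epoch which controls the signal if BHs behave as DE.

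\end{document}
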